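# Sublinear Approximation Bounds for Stochastic Connectivity Testing and Read-Once Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time $O(n^{2/3})$-approximation algorithm for Stochastic Connectivity Testing. In this problem the $n$ edges of an undirected graph are open independently with known probabilities, and edges are tested adaptively, at known costs, until an open $s$–$t$ path or a closed $s$–$t$ cut is found. The best previous bound was linear in $n$. Whether a sublinear bound is possible was open even for series-parallel graphs with unit costs, that is, for the evaluation of read-once Boolean formulas. For read-once formulas we obtain a bound of $O(\sqrt n)$ with unit costs, and a deterministic bound of $O(n^{0.591})$ with arbitrary costs. For general graphs we rule out a bound of $2^{(\log n)^{1-\delta}}$, for every $\delta>0$, assuming that 3SAT requires almost exponential randomized time.

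## 1. Introduction

The *Stochastic Boolean Function Evaluation* (SBFE) problem, known in operations research as sequential testing (Ünlüyurt, 2004), asks for the cheapest way to evaluate a known Boolean function on an unknown input. The input bits are independent. Each has a known probability of being 1 and a known testing cost. Bits are tested adaptively until the observed values force the value of the function, and the objective is the expected total cost.

We study the case in which the function says whether a network works. In *Stochastic Connectivity Testing* (Fu et al., 2017), each of the $n$ edges of an undirected graph is open or closed. Testing ends when it exhibits an open path between terminals $s$ and $t$, or a closed cut separating them.

On series-parallel graphs this is SBFE for *read-once formulas*, the formulas over AND and OR in which each variable occurs once. Here AND corresponds to series composition and OR to parallel composition. This special case, also called AND–OR tree evaluation, has been studied since the 1970s (see Greiner et al., 2006; Diwan et al., 2026).

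The main general tool for SBFE is a reduction to Stochastic Submodular Cover, due to Deshpande et al. (2016). One designs an integer-valued monotone submodular utility that reaches a goal value $Q$ exactly when the function is determined. Hellerstein, Kletenik, and Parthasarathy (2021) proved that the Adaptive Greedy algorithm of Golovin and Krause (2011) then achieves a bound of $\ln Q+1$, which is tight for Stochastic Submodular Cover.

The reach of this method therefore depends on $Q$. Deshpande et al. showed that $Q$ must be exponential in $n$ already for the formula $x_1x_2\vee x_3x_4\vee\cdots\vee x_{n-1}x_n$. The resulting bound is linear, like the factor $n$ obtained by testing bits in order of increasing cost. Happach, Hellerstein, and Lidbetter (2022) record as open whether any polynomial-time algorithm achieves a sublinear factor for read-once formulas, even with unit costs.

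In this paper we answer that question affirmatively, and we do so for all undirected graphs. The results are as follows.

| Instances | Costs | Result |
|---|---|---|
| Undirected graphs | arbitrary | $O(n^{2/3})$, randomized |
| Read-once formulas | unit | $O(\sqrt n)$, randomized |
| Read-once formulas | arbitrary | $O(n^{0.591})$, deterministic |
| Undirected graphs | unit | $2^{(\log n)^{1-\delta}}$ is conditionally impossible |

The probabilities are arbitrary throughout. Our policies never err, and they are compared with the optimal adaptive policy.

The main policy is greedy. It considers a best packing of cheap disjoint paths, or cuts, in the unknown realization, where tested edges are free and may be shared. It tests the edge that is most likely, per unit cost, to lie in that packing. When no edge is worth testing, we show that either the optimal policy is unlikely to succeed within the current budget, or the packing has a good chance of being large. A large packing lets us find a path by a short random walk, and a cut by exploring one random layer of the graph.

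### 1.1 Related Results

Fu et al. (2017) proved hardness of exact connectivity testing. They gave one algorithm with a linear bound, and another, based on submodular cover, whose bound is logarithmic in the numbers of paths and cuts. The latter can also be linear in $n$. Guo et al. (2023) gave exact algorithms and heuristics.

For read-once formulas, depth-first evaluation is optimal at depth two but can be far from optimal in general (Greiner et al., 2006). Happach et al. (2022) approximate the best *non-adaptive* order within a factor of 8, in pseudo-polynomial time. Charikar et al. (2002) compete with the cheapest certificate of each input, with a ratio that can be as large as $n$. Kaplan et al. (2005) and Deshpande et al. (2016) obtain bounds logarithmic in the combined sizes of a CNF and a DNF for the function. These sizes can be exponential here.

Closest to our method is the work of Blanc, Lange, and Tan (2021). They test the variable with the largest influence per unit cost, and analyze this rule with the inequality of O'Donnell, Saks, Schramm, and Servedio (2005). Their policies may err, and stop once the function is nearly constant. In SBFE all of the cost may still lie ahead at that point, since a path can exist with overwhelming probability and yet be hard to find.

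We use several known techniques. Section 4 uses the resampling argument of O'Donnell et al., applied to a packing in place of the function being evaluated. Lemma 4 is a version of the commute-cost identity of Chandra et al. (1996). Lemma 6 is a latency argument in the style of Im et al. (2016). Lemma 8 is a variant of an inequality of Boppana (1985).

We do not determine the best possible bound, and our hardness result does not cover read-once formulas. We also leave open the case of directed graphs, for which we have no substitute for the random walk.

## 2. Preliminaries

*The main symbols are listed in Appendix C.*

An instance consists of an undirected multigraph $G=(V,E)$, terminals $s$ and $t$, and rational numbers $c_e>0$ and $0<p_e<1$ for each edge. Edge $e$ is open with probability $p_e$, independently of the others, and testing it costs $c_e$. We write $c(S)=\sum_{e\in S}c_e$. A *path* is the edge set of an $s$–$t$ path. A *cut* is an edge set that meets every path.

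A *realization* assigns a state to every edge. A *subrealization* $\psi$ records a set $D$ of tested edges and their states. Its *residual instance* is obtained by contracting the tested open edges and deleting the tested closed edges. After any adaptive sequence of tests, the untested edges keep their original distribution, and what remains is to solve the residual instance. Throughout, $n\ge2$ is the number of edges of the input graph, and so it also bounds the size of every residual instance.

A policy chooses each test from the earlier outcomes. It is *complete* if it always finds an open path or a closed cut. Let $\pi^*$ be a complete policy of minimum expected cost, which we may take to be deterministic, and let $C^*$ be its random cost. An algorithm achieves an approximation bound of $\alpha$ if it executes a complete policy of expected cost at most $\alpha\,\mathbf E[C^*]$. A randomized algorithm may flip coins with rational biases. In particular, it may draw *simulated* realizations, which involve no tests.

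We search for paths and for cuts separately, using common terminology.

- For the *path type*, the *certificates* are the paths, and $X$ is the random set of open edges.
- For the *cut type*, the certificates are the cuts, and $X$ is the random set of closed edges.

Once a type is fixed, a policy *succeeds* if it tests all edges of some certificate $T\subseteq X$. A *$B$-policy* is a deterministic policy, not necessarily complete, that never spends more than $B$.

A *search procedure with overhead $\alpha\ge1$*, for a given type, takes an instance and a budget $B$ and has two properties:

1. Its expected cost is at most $\alpha B$.
2. If some $B$-policy succeeds with probability at least $1/4$, then the procedure succeeds with probability at least $1/16$.

## 3. Packing Greedy Policy

Fix a type, a budget $B$, and an integer $1\le\Lambda\le n$.

### Packings

Let $D\subseteq E$. A *packing* for $(D,X)$ is a list $T_1,\dots,T_r$ of certificates contained in $X$, with $0\le r\le\Lambda$, such that the sets $T_i\setminus D$ are pairwise disjoint. Its *support* and *value* are

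$$U=\bigcup_{i=1}^r (T_i\setminus D)\qquad\text{and}\qquad r-\frac{c(U)}{2B}.$$

A *best* packing is one of maximum value. To break ties we number the edges and prefer the smaller value of $\sum_{e\in U}2^{\mathrm{index}(e)}$. This determines the support, and hence also $r$.

Let $U(D,X)$ and $\Gamma(D,X)$ be the support and value of a best packing, so that $0\le\Gamma(D,X)\le\Lambda$. We call $(D,X)$ *full* if $r=\Lambda$.

**Fact 1.**

(a) *Every certificate $T_i$ in a best packing has $c(T_i\setminus D)\le 2B$.*

(b) *If $(D,X)$ is not full, then every certificate $T\subseteq X$ with $c(T\setminus D)\le B$ meets $U(D,X)$.*

(c) *Suppose $X$ and $X'$ agree except possibly on an edge $e\notin D$. If $e\notin U(D,X)\cup U(D,X')$, then $U(D,X)=U(D,X')$.*

(d) *For $e\notin D$,*
$$\Gamma(D\cup\{e\},X)\ \ge\ \Gamma(D,X)+\frac{c_e}{2B}\,\mathbf 1[e\in U(D,X)].$$

*Proof.* Removing a certificate that violates (a) would increase the value. So would adding a certificate that violates (b). In (c), neither best packing uses $e$, so each is a packing for both $X$ and $X'$, and the rule for comparing packings does not depend on the realization. In (d), a packing for $(D,X)$ remains a packing for $(D\cup\{e\},X)$, with $e$ removed from its support. ∎

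### The greedy rule

For a subrealization $\psi$ with tested set $D$, and an edge $e\notin D$, define

$$q_e(\psi)=\Pr[e\in U(D,X)\mid\psi].$$

The *Packing Greedy* policy $\sigma$ is as follows.

1. Test every edge with $c_e\le B/n$.
2. Draw $\Theta(n^2\log n)$ independent simulated realizations, conditioned on the current subrealization $\psi$. Let $\hat q_e$ be the fraction of them in which $e$ lies in the support of the best packing.
3. If some untested edge has $\hat q_e/c_e\ge 1/(64B)$, test an edge maximizing this ratio and return to Step 2. Otherwise stop.

Call an execution of Step 2 *accurate* if $|\hat q_e-q_e(\psi)|\le 1/(128n)$ for all untested $e$. By Hoeffding's inequality, we can choose the sample size so that all executions are accurate with probability at least $1-1/(64n)$. Untested edges cost more than $B/n$, so accuracy implies

$$|\hat q_e-q_e(\psi)|\le \frac{c_e}{128B}.\tag{1}$$

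### Finishing the search

If $\sigma$ has not already succeeded, we apply one of two procedures to the residual instance, according to the type.

**Walk (path type).** Delete all loops and all edges of cost more than $2B$. Start at $s$, and stop at once if it is isolated. At each step, choose an edge $e$ incident to the current vertex with probability proportional to $1/c_e$. Test $e$ if its state is not yet known. Cross it if it is open, and stay in place otherwise. Record a *charge* of $c_e$ for the step, even if $e$ was chosen before. Stop on reaching $t$, or just before the total charge would exceed $8nB/\Lambda$.

**Peel (cut type).** Contract all edges of cost more than $2B$, and call the resulting graph $H$. To *explore from* a vertex set $S$, begin with $R=S$. While some edge with exactly one end in $R$ has not been examined in this exploration, examine it, and add its other end to $R$ if it is open. Each realization of $H$ defines a sequence of sets:

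$$S_1=\{s\},\qquad R_i=\text{the result of exploring from }S_i,\qquad S_{i+1}=R_i\cup\{\text{neighbors of }R_i\text{ in }H\}.$$

Peel chooses $i$ uniformly from $\{1,\dots,\Lambda\}$ and computes $S_i$ for a *simulated* realization. It then explores from that set using real tests.

### The complete policy

Suppose we have a search procedure for each type. Let $B_j=2^j\min_e c_e$, and let $J$ be the least index with $B_J\ge c(E)$. The complete policy runs phases $j=0,1,\dots,J$, and halts as soon as it knows an open path or a closed cut.

Phase $j<J$ consists of 22 *rounds*. A round forms the current residual instance and runs both search procedures on that same instance with budget $B_j$. Neither procedure uses the other's results to choose its tests, but an edge requested by both is tested only once. Phase $J$ tests all remaining edges.

## 4. Comparison of $\sigma$ with a Budgeted Policy

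Let $\pi$ be a $B$-policy, and condition on a subrealization $\psi$ with tested set $D$. We wish to bound the probability that $\pi$ tests an edge of $U(D,X)$. The numbers $q_e(\psi)$ do not give this directly, because $\pi$ learns about $U(D,X)$ as it proceeds. Following O'Donnell et al. (2005), we erase that knowledge by resampling.

### Hybrid realizations

Let $X$ and $Y$ be independent, both distributed according to the conditioning on $\psi$. Run $\pi$ on $X$, and let $e_1,\dots,e_\tau$ be the edges outside $D$ that it tests, in order. For $0\le j\le\tau$, let $Z_j$ agree with $Y$ on $e_1,\dots,e_j$ and with $X$ elsewhere. In particular, $Z_0=X$.

**Fact 2.** *Condition further on the outcomes in $X$ of $e_1,\dots,e_{j-1}$. These determine whether $\tau\ge j$ and, if so, the identity of $e_j$. Under this conditioning, $Z_{j-1}$ has the distribution of $X$ given $\psi$ alone. If $\tau\ge j$, then $Z_j$ is obtained from $Z_{j-1}$ by redrawing $e_j$ independently, so it has that distribution too.*

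*Proof.* The further conditioning concerns only the coordinates $e_1,\dots,e_{j-1}$ of $X$. Neither $Z_{j-1}$ nor $Z_j$ uses these coordinates of $X$. ∎

## 5. Approximation Analysis: Overview

Our main result is the following.

**Theorem 1.** *There is a randomized polynomial-time algorithm for Stochastic Connectivity Testing that achieves an approximation bound of $O(n^{2/3})$. For read-once formulas with unit costs, there is one that achieves $O(\sqrt n)$.*

The proof, in Section 6, shows that $\sigma$ followed by Walk or Peel is a search procedure.

Suppose a $B$-policy succeeds although the packing is not full. By Fact 1(b), it must test an edge of the support. Lemma 1 shows that this is unlikely when all ratios $q_e/c_e$ are small, as they are when $\sigma$ stops. So if some $B$-policy often succeeds, then $\sigma$ often ends with a full packing (Lemma 2).

Lemma 3 bounds the cost of $\sigma$. A chosen edge lies in the support with probability $\Omega(c_e/B)$, and in that event testing it raises $\Gamma$ by $\Omega(c_e/B)$. Since $\Gamma\le\Lambda$, the squared costs of the chosen edges have expected sum $O(\Lambda B^2)$. The costs themselves then have expected sum $O(B\sqrt{n\Lambda})$.

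Lemmas 4 and 5 turn a full packing into a certificate at cost $O(nB/\Lambda)$. The two costs balance at $\Lambda=n^{1/3}$. Lemma 6 passes from budgets to expected cost, and Lemma 7 shows how to compute best packings.

Two further theorems are proved in Appendices A and B.

**Theorem 2.** *For read-once formulas with arbitrary costs, a deterministic polynomial-time algorithm achieves a bound of $O(n^{1/(1+\ln 2)}\log^2 n)=O(n^{0.591})$.*

**Theorem 3.** *Assume that for no $\gamma>0$ does 3SAT on $N$ variables have a bounded-error randomized algorithm with running time $O(2^{N^{1-\gamma}})$. Then for no $\delta\in(0,1)$ does a randomized polynomial-time algorithm achieve a bound of $2^{(\log n)^{1-\delta}}$ for Stochastic Connectivity Testing, even with unit costs.*

## 6. Approximation Analysis

The first lemma limits what any budgeted policy can do.

**Lemma 1.** *Let $\psi$ have tested set $D$, and suppose $q_e(\psi)\le\theta c_e$ for all $e\notin D$, where $\theta\ge0$. Then every $B$-policy $\pi$ satisfies*

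$$\Pr[\pi\text{ succeeds}\mid\psi]\ \le\ \Pr[(D,X)\text{ is full}\mid\psi]+2\theta B.$$

*Proof.* Condition on $\psi$ throughout, and write $U_j=U(D,Z_j)$.

Suppose that $\pi$ succeeds with certificate $T$ and that $(D,X)$ is not full. Then $T\setminus D\subseteq\{e_1,\dots,e_\tau\}$ and $c(T\setminus D)\le B$. By Fact 1(b), some $e_j$ lies in $U_0$.

It follows that $e_j\in U_{j-1}\cup U_j$ for some $j\le\tau$. Otherwise Fact 1(c) would give $U_0=U_1=\dots=U_\tau$, and no $e_j$ would lie in $U_0$.

By Fact 2, given the outcomes of $e_1,\dots,e_{j-1}$, each of the events $e_j\in U_{j-1}$ and $e_j\in U_j$ has probability $q_{e_j}(\psi)$. Therefore

$$
\begin{aligned}
\Pr[\pi\text{ succeeds and }(D,X)\text{ is not full}]
&\le\sum_{j\ge1}\Pr[\tau\ge j,\ e_j\in U_{j-1}\cup U_j]\\
&\le 2\,\mathbf E\sum_{j\le\tau}q_{e_j}(\psi)\ \le\ 2\theta\,\mathbf E\sum_{j\le\tau}c_{e_j}\ \le\ 2\theta B.\qquad∎
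\end{aligned}
$$

Let $\mathcal F$ be the event that $(D,X)$ is full, where $D$ is the set of all edges tested by $\sigma$.

**Lemma 2.** *If some $B$-policy succeeds with probability at least $1/4$, then $\Pr[\mathcal F]\ge3/16$.*

*Proof.* Given the history of $\sigma$, including its simulations, $X$ has the distribution conditioned on the final subrealization $\psi$. If the last execution of Step 2 was accurate, then the stopping rule and (1) give $q_e(\psi)\le 3c_e/(128B)$ for all untested $e$. Apply Lemma 1 to these histories. The other histories have probability at most $1/64$. Averaging gives $1/4\le\Pr[\mathcal F]+3/64+1/64$. ∎

The next lemma bounds the cost of $\sigma$ on every instance.

**Lemma 3.** *The expected cost of $\sigma$ is at most $2B+16B\sqrt{n\Lambda}$. With unit costs it is also at most $2B+256\Lambda B^2$.*

*Proof.* Sum Fact 1(d) over the tests made in Step 3. For every realization,

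$$\sum_{\text{tests }e}\frac{c_e}{2B}\,\mathbf 1[e\in U(D,X)]\le\Lambda,$$

where in each term $D$ is the tested set just before $e$ is tested. Given the history up to that moment, the indicator has expectation $q_e(\psi)$.

Let $A$ be the set of edges chosen immediately after accurate executions of Step 2. For these edges $q_e(\psi)\ge c_e/(128B)$, by (1). Taking expectations,

$$\mathbf E\sum_{e\in A}c_e^2\le 256\,\Lambda B^2.$$

With unit costs the left side is $\mathbf E[c(A)]$. In general, the Cauchy–Schwarz and Jensen inequalities give $\mathbf E[c(A)]\le16B\sqrt{n\Lambda}$.

Step 1 costs at most $B$. By Fact 1(a), an edge with $\hat q_e>0$ costs at most $2B$. So the remaining tests cost at most $2nB$ in total, and they occur with probability at most $1/(64n)$. ∎

We now analyze the two finishing procedures.

**Lemma 4.** *Walk costs at most $8nB/\Lambda$, and $\sigma$ followed by Walk succeeds with probability at least $\Pr[\mathcal F]/2$.*

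*Proof.* The cost is at most the total charge. Fix a history of $\sigma$ in which it did not succeed, and a realization for which $\mathcal F$ holds. By Fact 1(a), the graph used by Walk contains $\Lambda$ edge-disjoint open paths, each of cost at most $2B$.

Give each open edge $e$ electrical resistance $c_e$. Sending $1/\Lambda$ units along each of these paths gives a unit flow of energy at most $2B/\Lambda$. By Thomson's principle, the effective resistance between $s$ and $t$ is at most $2B/\Lambda$.

Consider the walk without its limit on the charge. It stays in the open component of $s$, and we restrict attention to the vertices of that component. Let $N_v$ be the expected number of steps taken from $v$ before $t$ is reached. Put $y_v=N_v/W_v$, where $W_v=\sum_{e\ni v}1/c_e$ includes both open and closed edges. An edge $e$ is then chosen from $v$ an expected $y_v/c_e$ times.

Balancing departures and arrivals along open edges gives

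$$\sum_{e=uv\text{ open}}\frac{y_v-y_u}{c_e}=\mathbf 1[v=s]\quad\text{for }v\ne t,\qquad y_t=0.$$

So $y$ is the voltage of the unit current from $s$ to $t$. By the maximum principle, $y_v\le y_s\le 2B/\Lambda$ for all $v$. The expected total charge is therefore

$$\sum_v\sum_{e\ni v}\frac{y_v}{c_e}\,c_e=\sum_v y_v\deg(v)\le\frac{4nB}{\Lambda}.$$

By Markov's inequality, the walk reaches $t$ within its limit with probability at least $1/2$. The edges it crossed, together with the open edges tested by $\sigma$, then contain a path. ∎

**Lemma 5.** *Peel has expected cost at most $2nB/\Lambda$, and at most $n/\Lambda$ with unit costs. Moreover, $\sigma$ followed by Peel succeeds with probability at least $\Pr[\mathcal F]$.*

*Proof.* Condition on a history of $\sigma$ in which it did not succeed. First consider the sets $S_i$ and $R_i$ defined by the *true* realization of $H$. They have three properties.

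*Cost.* An edge examined in the $i$th exploration has an end outside $S_i$, and has both ends in $S_{i+1}$. So different explorations examine disjoint sets of edges. Their total cost is at most $c(E(H))$, which is at most $2nB$, and at most $n$ with unit costs.

*Success.* By induction, every vertex of $R_i$ is joined to $s$ by a walk in $H$ with at most $i-1$ closed edges. Suppose $\mathcal F$ holds, with best packing $T_1,\dots,T_\Lambda$. By Fact 1(a), no edge of these cuts was contracted in forming $H$. So the sets $T_1\setminus D,\dots,T_\Lambda\setminus D$ are disjoint closed cuts of $H$, and $t\notin R_i$ for all $i\le\Lambda$. The $i$th exploration examines every edge leaving $R_i$ and finds it closed. Together with the closed edges tested by $\sigma$, these edges form a cut.

*Independence.* The first $i-1$ explorations examine only edges with both ends in $S_i$. Hence the event $S_i=S$ depends only on the edges with both ends in $S$. An exploration from $S$ examines none of those edges.

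By the third property, the joint distribution of $S_i$ and the exploration from it is unchanged when $S_i$ is computed from an independent simulated realization. Averaging the first two properties over $i$, and then over the history of $\sigma$, proves the lemma. ∎

**Lemma 6.** *If both search procedures have overhead $\alpha$, then the complete policy has expected cost $O(\alpha)\,\mathbf E[C^*]$.*

*Proof.* We may assume that some test is needed, so that $C^*\ge B_0$. Let $a_j$ be the probability that phase $j$ is reached. The expected cost is at most $44\alpha\Sigma$, where $\Sigma=\sum_{j=0}^{J}a_jB_j$.

Consider a round of phase $j<J$, and let $M$ be the probability that $C^*>B_j$ given the history at its start. Follow $\pi^*$, answering tests of known edges for free and stopping before the cost would exceed $B_j$. This is a $B_j$-policy for the residual instance. If $M\le1/2$, it finds a path or a cut with probability at least $1/2$, so for one of the two types it succeeds with probability at least $1/4$. The round then ends the execution with probability at least $1/16$.

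The values of $M$ in successive rounds form a nonnegative martingale. So the probability that some round of phase $j$ starts with $M>1/2$ is at most $2\Pr[C^*>B_j]$. Since $(15/16)^{22}<1/4$,

$$a_{j+1}\le a_j/4+2\Pr[C^*>B_j].$$

Multiply by $B_{j+1}=2B_j$ and sum over $j$. Using $\sum_{j:B_j<C^*}B_j\le2C^*$, we obtain

$$\Sigma\le B_0+\Sigma/2+8\,\mathbf E[C^*].$$

Hence $\Sigma\le18\,\mathbf E[C^*]$. ∎

The last lemma is standard. Minimum-cost disjoint cuts were studied by Wagner (1990).

**Lemma 7.** *Given $D$ and $X$, the set $U(D,X)$ can be computed in polynomial time.*

*Proof.* Tie-breaking is implemented by adding $\varepsilon2^{\mathrm{index}(e)}$ to each $c_e$, for a sufficiently small $\varepsilon>0$ of polynomial bit length. It then suffices to find, for each $r\le\Lambda$, a packing of $r$ certificates with cheapest support, if one exists.

For paths, compute an integral minimum-cost flow of value $r$ using the edges of $X$. Edges in $X\setminus D$ have capacity 1 and cost $c_e$. Edges in $X\cap D$ have capacity $r$ and cost 0.

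For cuts, solve the following linear program over $y\in[0,r]^V$:

$$\min\sum_{e=uv\in X\setminus D}c_e|y_u-y_v|$$

subject to $y_s=0$, $y_t=r$, $|y_u-y_v|\le1$ on edges of $X\setminus D$, and $y_u=y_v$ on edges outside $X$.

A packing gives a feasible solution of no greater cost: let $y_v$ count the cuts that separate $v$ from $s$. Conversely, let $y$ be feasible and let $\xi\in(0,1]$. The edge boundaries of the sets $\{v:y_v<\xi+i\}$, for $i=0,\dots,r-1$, form a packing. For uniformly random $\xi$, the expected cost of its support equals the objective. At most $|V|+1$ distinct packings arise as $\xi$ varies, and we take the cheapest. ∎

**Proof of Theorem 1:** Take $\Lambda=\lceil n^{1/3}\rceil$. By Lemmas 3, 4 and 5, $\sigma$ followed by Walk or Peel has expected cost

$$O\big(B\sqrt{n\Lambda}+nB/\Lambda\big)=O(n^{2/3})\,B.$$

If some $B$-policy succeeds with probability at least $1/4$, then by Lemmas 2, 4 and 5 the procedure succeeds with probability at least $3/32$. So both types have search procedures with overhead $O(n^{2/3})$, and Lemma 6 gives the bound.

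The number of phases is polynomial in the input length. Policy $\sigma$ runs in polynomial time by Lemma 7, and Peel clearly does as well. Each step of Walk is charged more than $B/n$, so there are at most $8n^2$ steps.

Now suppose the costs are all 1, so that every budget satisfies $B\ge1$. For the cut type, if $B>\sqrt n$ we test all edges. Otherwise we take $\Lambda=\lceil\sqrt n/B\rceil$. By Lemmas 3 and 5 the expected cost is

$$O(\Lambda B^2+n/\Lambda)=O(\sqrt n)\,B.$$

For a read-once formula, exchanging AND with OR and open with closed turns the path type into the cut type of another series-parallel graph on the same edges. Both types therefore have overhead $O(\sqrt n)$, and Lemma 6 applies again. ∎

## Appendix A. A Deterministic Bound for Read-Once Formulas

We prove Theorem 2. We may assume that gates are binary and that negations have been absorbed into the variables. Restrictions and duals of read-once formulas are read-once. So by Lemma 6 it suffices to give a deterministic search procedure for the path type.

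We say that a policy *certifies* a formula $g$ if the variables it finds equal to 1 force $g=1$. For a read-once formula $g$, define

$$z=\Pr[g=0],\qquad I_e=p_e(1-p_e)\Pr[e\text{ is pivotal for }g].$$

Here $e$ is *pivotal* if changing its value changes $g$.

**Lemma 8.** *If $g$ has at most $k$ variables and $z>0$, then $\sum_e I_e\le k^{1-\ln2}\,z\,(\log_2(1/z))^{\ln 2}$.*

*Proof.* We may assume that $g$ is not constant. Put $\beta=1/\ln2$ and, for $0<x<1$,

$$h(x)=x(\ln(1/x))^{1/\beta},\qquad K(x)=\min\{h(x),h(1-x)\}.$$

The function $\ell(x)=(1-x)/\ln(1/x)=\int_0^1x^w\,dw$ is concave, so $\ell(x)+\ell(1-x)\le2\ell(1/2)=\beta$. Therefore

$$\frac{d}{dx}\ln\frac{h(x)}{h(1-x)}=\frac{1-(\ell(x)+\ell(1-x))/\beta}{x(1-x)}\ge0.$$

It follows that $K(x)=h(\min\{x,1-x\})$ and that $K/h$ is nonincreasing. Hence the function $\phi(x)=(K(x)/x)^\beta=(K(x)/h(x))^\beta\ln(1/x)$ satisfies $\phi(x)+\phi(y)\le\phi(xy)$. Equivalently,

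$$(yK(x))^\beta+(xK(y))^\beta\le K(xy)^\beta.\tag{2}$$

We claim that

$$\sum_e\big(K(p_e)\Pr[e\text{ is pivotal for }g]\big)^\beta\le K(\Pr[g=1])^\beta.$$

For a single variable this is an equality. At an AND gate whose inputs are true with probabilities $x$ and $y$, the pivotal probabilities within the two inputs are multiplied by $y$ and $x$ respectively. So (2) gives the inductive step. OR gates are symmetric, because $K(x)=K(1-x)$.

Finally, $K(p)\ge p(1-p)(\ln2)^{1/\beta}$ and $K(1-z)\le h(z)$. So $\sum_eI_e^\beta\le z^\beta\log_2(1/z)$, and Hölder's inequality completes the proof. ∎

Fix $\zeta\in(0,1/2)$. The procedure $\mathrm{Probe}(g,u)$ maintains $z$ and the $I_e$, conditioned on its own tests. These are computed exactly by passes over the formula. While $z>\zeta$ and some untested variable has $I_e>zc_e/u$, it tests such a variable. It *accepts* if it ends with $z\le\zeta$, and *rejects* otherwise.

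**Lemma 9.** *Let $g$ have at most $k$ variables.*

(a) *The expected cost of $\mathrm{Probe}(g,u)$ is $O(u\,k^{1-\ln2}\log^2(1/\zeta))$.*

(b) $\Pr[\mathrm{Probe}\text{ accepts and }g=0]\le\zeta$.

(c) *If a deterministic policy $\pi$ spends $C_g$ on the variables of $g$, then*
$$\Pr[\mathrm{Probe}\text{ rejects and }\pi\text{ certifies }g]\le\mathbf E[C_g]/u.$$

*Proof.* (a) Divide the run into epochs. An epoch that starts at value $z_0>\zeta$ ends when $z$ leaves $(z_0/2,2z_0)$ or the run stops. A variable tested in this epoch has $c_e\le2uI_e/z_0$, with $I_e$ evaluated just before its test. Given the start of the epoch, the expected sum of these values $I_e$ is

$$\sum_ep_e(1-p_e)\Pr[e\text{ is tested in the epoch and is pivotal}].$$

This is at most the value of $\sum_e I_e$ at the start of the epoch. By Lemma 8, the epoch has expected cost $O(u\,k^{1-\ln2}\log(1/\zeta))$.

Let $z_1$ be the value at the end of the epoch, and put $w=(z_1+\zeta)/(z_0+\zeta)$. Since $z$ is a martingale, $\mathbf E[w]=1$. The expected increase of $-\ln(z+\zeta)$ over the epoch is therefore $\mathbf E[w-1-\ln w]$.

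The quantity $w-1-\ln w$ is always nonnegative. If $z$ left the interval, then $|w-1|\ge1/4$ and the quantity exceeds $1/40$. As $-\ln(z+\zeta)$ ranges over an interval of length $O(\log(1/\zeta))$, the expected number of epochs is $O(\log(1/\zeta))$.

(b) This follows from the acceptance rule.

(c) Condition on a subrealization $\psi$ at which Probe rejects, and use the hybrid realizations of Section 4. By Fact 2, the event that $\pi$ certifies $g$ and $g(Z_\tau)=0$ has probability $z\Pr[\pi\text{ certifies }g\mid\psi]$.

In this event $g(Z_0)=1$, so some $j$ has $g(Z_{j-1})=1$ and $g(Z_j)=0$. Given the outcomes of $e_1,\dots,e_{j-1}$, this happens at step $j$ with probability $I_{e_j}$, again by Fact 2. Hence

$$z\Pr[\pi\text{ certifies }g\mid\psi]\le\mathbf E\Big[\sum_{j\le\tau}I_{e_j}\,\Big|\,\psi\Big]\le\frac zu\,\mathbf E[C_g\mid\psi].$$

Divide by $z$ and average over $\psi$. ∎

We also need a standard way of cutting a formula into pieces.

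**Lemma 10.** *Let $f$ be a read-once formula with at most $n$ variables, and let $1\le m\le n$. In polynomial time we can write $f=F(g_1,\dots,g_r)$ with $r\le7n/m$, where $F$ is a monotone read-once formula and each $g_j$ is a constant or a read-once formula with at most $2m$ variables. Each variable occurs in at most two of the $g_j$.*

*Proof.* Call a node *heavy* if it has more than $m$ leaves below it. If the root is not heavy, take $g_1=f$. Otherwise there are at most $n/m$ minimal heavy nodes. Each has at most $2m$ leaves and becomes one of the $g_j$. Fewer than $n/m$ nodes have two heavy children, and these remain as gates of $F$.

The nodes with exactly one heavy child form at most $2n/m$ chains. Cut each chain into segments whose light children contain at most $2m$ leaves in total, and at least $m$ except in the last segment. There are at most $3n/m$ segments.

A segment is monotone in the value $y$ of the heavy node below it. So it equals $g'\vee(g''\wedge y)$, where $g'$ and $g''$ are obtained by setting $y$ to 0 and to 1. Add $g'$ and $g''$ to the list. ∎

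**Proof of Theorem 2:** Apply Lemma 10 with $m=\lceil n^{1/(1+\ln2)}\rceil$. Put

$$L=\lceil\log_2(128n)\rceil,\qquad \zeta=\frac1{32r(L+1)},\qquad P=(4L+11)B.$$

The *scales* are the numbers $u=2^iB/n$ for $0\le i\le L$. Let $g_{j,u}$ be $g_j$ with all variables of cost more than $u$ set to 0. The search procedure is as follows.

1. Run $\mathrm{Probe}(g_{j,u},u)$ for every $j$ and every scale $u$. Each run conditions only on its own tests. Let $u_j$ be the least scale accepted for $j$, or $\infty$ if there is none.
2. By dynamic programming on $F$, find a set $S$ of inputs whose truth forces $F=1$ and which minimizes $\sum_{j\in S}u_j$.
3. If this sum is at most $16P$, test all variables of $g_{j,u_j}$ for each $j\in S$.

The scales sum to $O(B)$. By Lemma 9(a), the expected cost is at most

$$O\big((n/m)\,B\,m^{1-\ln2}\log^2n\big)+32mP=O(n^{1/(1+\ln2)}\log^2n)\,B.$$

Suppose a $B$-policy $\pi$ certifies $f$ with probability at least $1/4$. Let $S^*$ be the set of indices $j$ for which it certifies $g_j$. Whenever $\pi$ certifies $f$, the set $S^*$ forces $F=1$, as we see by setting all untested variables to 0.

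Let $C_j$ be the amount that $\pi$ spends on the variables of $g_j$, so that $\sum_jC_j\le2B$. If $j\in S^*$ and $C_j\le u$, then $\pi$ certifies $g_{j,u}$. By Markov's inequality and Lemma 9(c), every scale $u$ satisfies

$$\sum_j\Pr[j\in S^*,\ u_j>u]\le\sum_j\frac{2\,\mathbf E[C_j]}u\le\frac{4B}u.\tag{3}$$

At the largest scale, (3) shows that with probability at least $31/32$ all $u_j$ with $j\in S^*$ are finite. A finite $u_j$ equals $B/n$ plus the sum of the scales below it. So by (3),

$$\mathbf E\sum_{j\in S^*,\,u_j<\infty}u_j\le rB/n+4B(L+1)\le P.$$

This sum exceeds $16P$ with probability at most $1/16$. By Lemma 9(b), some accepted formula is false with probability at most $1/32$. The procedure therefore certifies $f$ with probability at least $1/4-1/32-1/16-1/32=1/8$, and Lemma 6 completes the proof. ∎

## Appendix B. Hardness for General Graphs

We use the main theorem in the revised version of Manurangsi (2017). Fix $\delta'\in(0,1)$. Given a simple graph on $N$ vertices and an integer $k$, put $\varepsilon=2^{-(\log N)^{1-\delta'}}$. The theorem says that no polynomial-time algorithm distinguishes the following two cases, unless 3SAT on $\nu$ variables can be solved in time $O(2^{\nu^{1-\gamma}})$ for some $\gamma>0$.

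- *Clique case:* the graph contains a $k$-clique.
- *Sparse case:* every set of $k$ vertices spans at most $\varepsilon\binom k2$ edges.

His reduction is deterministic, so the statement also holds with bounded-error randomized algorithms on both sides.

**Proof of Theorem 3:** Take $\delta'=\delta/2$ and $g=\lfloor\varepsilon^{-1/12}\rfloor$. We may assume that $N$, and hence $g$, is large. If $k<g^6$, then sparse graphs have no edges and the two cases are easy to distinguish. Otherwise put $a=\lfloor k/g^6\rfloor$ and $h=ag^3$, so that $k/2\le hg^3\le k$.

Build a network with terminals $s,t$ and two *copies* $v',v''$ of each vertex $v$. Its edges all have cost 1, and are of three kinds.

- *Outer edges.* For each $v$ there are $a$ parallel edges $sv'$ and $a$ parallel edges $v''t$. Each is open with probability $1/h$.
- *Inner edges.* For each edge $uv$ of the given graph there are edges $u'v''$ and $v'u''$. Each is open with probability $g/h^2$.
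- *Reserve edges.* There is a separate $s$–$t$ path of $gh^2$ edges. Each is closed with probability $1/n^2$.

The number of edges satisfies $n\le4N^2$.

*Clique case.* Choose $hg^3$ vertices of the clique and test their $2h^2$ outer edges. Each of their copies has an open outer edge with probability $1-(1-1/h)^a\ge0.9/g^3$. By a Chernoff bound, except with probability $e^{-\Omega(h)}$ we can pick $\lceil h/2\rceil$ such copies on each side.

Test the inner edges between the chosen copies. There are between $h^2/5$ and $h^2$ of them, so one is open except with probability at most $e^{-g/5}$. If we have not found a path, test the reserve path, and if that also fails, test everything. This shows that

$$\mathbf E[C^*]\le3h^2+e^{-\Omega(g)}gh^2+1\le4h^2.$$

*Sparse case.* Consider the first $gh^2-1$ tests of any policy. They cannot cover the reserve path. A closed cut exists with probability at most $1/n$. *Mark* a copy when an incident edge is found open. If the policy finds any other path, then the last edge of that path to be tested is one of the following:

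(i) an outer edge at an endpoint of an inner edge already found open;

(ii) an inner edge whose ends are both already marked.

The expected number of inner edges found open is at most $g^2$. So the expected number of tests of kind (i) is at most $2ag^2$, and one of them finds an open edge with probability at most $2ag^2/h=2/g$.

The expected number of marked copies is at most $2gh$. So more than $k$ copies are marked with probability at most $2/g^2$. As long as at most $k$ are marked, they are copies of at most $k$ vertices, and at most $\varepsilon k^2$ tests of kind (ii) have been made. One of these finds an open edge with probability at most $\varepsilon k^2g/h^2\le4\varepsilon g^7\le4/g^5$.

These probabilities sum to less than $1/2$, so $\mathbf E[C^*]\ge gh^2/2$.

An algorithm with bound $g/16$ thus has expected cost at most $gh^2/4$ in the clique case, and at least $gh^2/2$ in the sparse case. Its cost never exceeds $n$, so running it on $O(n^2)$ simulated realizations distinguishes the cases with bounded error. Since $n\le4N^2$, we have $2^{(\log n)^{1-\delta}}\le g/16$ for large $N$. ∎

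## Appendix C. Table of Symbols

| Symbol | Meaning |
|---|---|
| $n$, $c_e$, $p_e$ | Number of edges; cost of testing $e$; probability that $e$ is open |
| $\psi$, $D$ | A subrealization; its set of tested edges |
| $X$ | The open edges (path type) or the closed edges (cut type) |
| $\pi^*$, $C^*$ | An optimal complete policy; its random cost |
| $B$, $\Lambda$ | The budget; the maximum number of certificates in a packing |
| $U(D,X)$, $\Gamma(D,X)$ | Support and value of a best packing |
| $q_e(\psi)$ | Conditional probability that $e\in U(D,X)$ |
| $\sigma$, $\mathcal F$ | Packing Greedy; the event that it ends with a full packing |
| $Z_j$ | The realization with $e_1,\dots,e_j$ resampled |
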